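# Projected finite element methods of arbitrary order for reaction-diffusion systems on compact surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study surface finite element methods for semilinear reaction-diffusion systems in which each linearly implicit time step is followed by a projection onto an invariant region. The methods have any degree $k\ge1$ in space and any order $q\ge1$ in time. They preserve any closed convex invariant region with nonempty interior, at the nodes or on the whole surface, together with linear conservation laws. No Delaunay condition and no time step restriction are needed. We prove the optimal $L^2$ error bound $O(h^{k+1}+\tau^q)$ on all sufficiently fine shape-regular meshes. The bound has no logarithmic factor and requires neither quasi-uniformity nor a relation between $h$ and $\tau$. For $k=q=1$ it extends the result of Frittelli, Madzvamuse, Sgura and Venkataraman for the lumped method, under no additional regularity.

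## 1. Introduction

Reaction-diffusion systems on curved surfaces describe pattern formation on membranes, tissues and electrodes. We consider systems of $r$ equations,
$$\dot u-D\Delta u=f(u)\quad\text{on }\Gamma\times(0,T],\qquad u(\cdot,0)=u_0,\tag{1.1}$$
where $\Gamma\subset\mathbb R^3$ is a closed surface, $\Delta$ is its Laplace-Beltrami operator and $D=\operatorname{diag}(d_1,\dots,d_r)$ with $d_i>0$.

Many such systems have a convex invariant region $\Sigma\subset\mathbb R^r$, that is, a set which solutions cannot leave [1]. The kinetics may be meaningless or singular outside $\Sigma$, so a numerical method should respect it as well.

Frittelli, Madzvamuse, Sgura and Venkataraman [2] combined the surface finite element method [3] with mass lumping and the implicit-explicit (IMEX) Euler method. Their scheme preserves invariant rectangles if the mesh is Delaunay and the time step is at most the reciprocal of the Lipschitz constant of the kinetics. Its $L^2$ error is $O(h^2+\tau)$. There are barriers to higher order for linear positivity-preserving approximations, both in time [4] and in space [5].

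Later work has therefore enforced the bounds nonlinearly. Li, Yang and Zhou [6] cut off the nodal values after every step and obtained the spatial rate $h^k$ for the Allen-Cahn equation. Yang, Yuan and Zhou [7] reached $h^{k+1}$ by using the superconvergence of Gauss-Lobatto interpolation, which is specific to one-dimensional and tensor-product grids. On general meshes, discrete variational inequalities are known to be optimal in the energy norm [8, 9]. For stationary problems, optimal $L^2$ bounds have been proved for linear elements in one dimension [10], and for a single projection of a discontinuous Galerkin solution [11]. Kirby and Stephens [12] formulated projection after each step of a general time integrator, with an optional mass constraint. They gave one-step estimates and left further error analysis open. We know of no optimal $L^2$ bound for such time-stepping on general unstructured triangulations, even for $k=1$ in the plane.

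The main result of this paper, Theorem 3, is the bound
$$\max_n\|U^n-u(t_n)\|_{L^2(\Gamma)}\le C(h^{k+1}+\tau^q)$$
for a family of projected schemes and all $k,q\ge1$. It removes the Delaunay condition, the step restriction, the restriction to rectangles and the limit on the order in [2]. When the hypotheses of [2] hold and $k=q=1$, the projection is inactive and we recover the scheme and the estimate of that paper.

The schemes follow [6, 7, 12], and our contribution is their analysis. We construct a discrete trajectory that lies in $\Sigma$ and satisfies the discrete equation up to a residual of order $h^{k+1}$. For $k\ge2$ we contract the Ritz projection towards an interior point of $\Sigma$, a device used for constrained approximation in [13, 9]. This needs a maximum-norm estimate, which we prove without quasi-uniformity by combining weighted local estimates in the manner of Schatz [14] with Widman's hole-filling argument [15]. For $k=1$ that estimate contains an unavoidable logarithm [16]. We keep it out of the final bound by a parabolic analogue of Glaeser's inequality [17] and an initial-layer corrector.

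Section 2 introduces the finite element spaces and explains the difficulty on a scalar equation. Section 3 defines the methods for systems and proves invariance. Section 4 contains the error analysis, and Section 5 gives examples.

## 2. A semilinear scalar parabolic equation

### 2.1 The continuous problem

The scalar model is (1.1) with $r=1$, $\Sigma=[y_-,y_+]$ and $f(y_-)\ge0\ge f(y_+)$. Its solutions satisfy $y_-\le u\le y_+$ whenever $u_0$ does.

Throughout, $\Gamma$ is connected, compact, $C^\infty$ and without boundary. We write $\nabla$ for the covariant derivative, $|x-y|$ for geodesic distance and $B(x,R)$ for geodesic balls. The norms of $L^2(\Gamma)$, $L^2(G)$ and $H^j(\Gamma)$ are $\|\cdot\|$, $\|\cdot\|_G$ and $\|\cdot\|_j$. The mean of $v$ over $\Gamma$ is $\bar v$, and
$$a(v,w)=(\nabla v,\nabla w),\qquad [v]_j=|\nabla v|+\dots+|\nabla^jv| .$$

The Green function $\mathsf G$ and the heat kernel $p_s$ satisfy [18, 19]
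$$|\nabla_x^j\nabla_y\mathsf G(x,y)|\le C_j|x-y|^{-1-j},\qquad |\nabla_y^jp_s(x,y)|\le C_js^{-1-j/2}e^{-c|x-y|^2/s}\tag{2.1}$$
for $0<s\le T+1$. Let $E(s)$ be the heat semigroup. By the spectral theorem, $\|\nabla E(s)v\|$ is nonincreasing in $s$, and
$$\|E(s)v\|_j\le C_js^{-j/2}\|v\|\quad(0<s\le T+1),\qquad \int_0^\infty\|\nabla E(s)v\|^2ds\le\tfrac12\|v\|^2.\tag{2.2}$$

### 2.2 Space discretization

Take a conforming polyhedral surface with vertices on $\Gamma$ which the closest-point projection maps homeomorphically onto $\Gamma$. We assume only *shape regularity*: all angles are bounded below by a fixed positive constant. Let $\Gamma_h$ be the associated interpolating surface of degree $k$ [18]. For $k=1$ it is the polyhedron itself.

We identify functions on $\Gamma_h$ with their lifts to $\Gamma$. Each lifted element $K\subset\Gamma$ is the image of the reference triangle $\hat K$ under a map $F_K$. Its diameter is $h_K$, and $h=\max h_K$ is assumed small. Then
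$$|D^jF_K|\le Ch_K^j\quad(1\le j\le k+2),\qquad |DF_K\,\xi|\ge ch_K|\xi|.$$
Elements that touch have comparable diameters, and
$$\operatorname{dist}(K,K')\ge c\max(h_K,h_{K'})\qquad\text{if }K\cap K'=\emptyset.\tag{2.3}$$

Let $\hat P\supset\mathbb P_k$ be the polynomial space of a Lagrange element on $\hat K$. We require that its boundary nodes are the usual $3k$ nodes and that its edge traces have degree at most $k$. For $k=1$ we always take $\hat P=\mathbb P_1$. Set
$$S_h=\{V\in C(\Gamma):V\circ F_K\in\hat P\ \text{ for all }K\},$$
and let $I_h$ be the nodal interpolant. We use elementwise inverse inequalities and, for $j=1,k$ and $p=2,\infty$, the estimate
$$\|v-I_hv\|_{L^p(K)}+h_K\|\nabla(v-I_hv)\|_{L^p(K)}\le Ch_K^{j+1}\|[v]_{j+1}\|_{L^p(K)}.\tag{2.4}$$

We also use superapproximation. If $R\le1$ and $|\nabla^j\eta|\le CR^{-j}$ for $j=0,1,2$, then for $V\in S_h$
$$\|\nabla(\eta V-I_h(\eta V))\|_K\le C\frac{h_K}R\big(\|\nabla V\|_K+R^{-1}\|V\|_K\big).\tag{2.5}$$
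To see this, let $\eta_K,V_K$ be the means on $K$ and write $\eta V=\eta_KV+(\eta-\eta_K)(V-V_K)+V_K(\eta-\eta_K)$. The first term is reproduced by $I_h$. For the second, use $\|\nabla I_hw\|_K\le C\|w\|_{L^\infty(K)}$ and $\|V-V_K\|_{L^\infty(K)}\le C\|\nabla V\|_K$. For the third, use (2.4).

Let $a_h$ be the Dirichlet form on $\Gamma_h$. By the elementwise geometric estimates of [3, 18], the area elements of $\Gamma_h$ and $\Gamma$ differ by a factor $1+O(h^{k+1})$, and
$$|a_h(V,\phi)-a(V,\phi)|\le Ch^{k+1}\|\nabla V\|\,\|\nabla\phi\|.\tag{2.6}$$
The Ritz projection $R_hv\in S_h$ has the same mean as $v$ and satisfies $a(v-R_hv,\phi)=0$ for all $\phi\in S_h$. Céa's lemma and duality give
$$\|v-R_hv\|\le Ch^{k+1}\|v\|_{k+1}.\tag{2.7}$$

The mass form $m_h$ is either the $L^2(\Gamma_h)$ product or its *lumped* version. The latter evaluates the pulled-back integrals with a rule $\hat Q$ that has positive weights at the nodes of the element and satisfies
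$$\hat Q(p\phi)=\int_{\hat K}p\phi\qquad(p\in\mathbb P_{k-1},\ \phi\in\hat P).\tag{2.8}$$
For $k=1$ the vertex rule qualifies and gives the lumped mass matrix of [2]. For higher degrees we use bubble enrichment, as in [20], without regard to efficiency.

**Lemma 1.** *For every $k\ge2$ there are an element as above and a positive nodal rule satisfying (2.8).*

*Proof.* Take a positive rule with interior nodes that is exact on $\mathbb P_{4k}$, for instance a collapsed Gauss rule. It integrates the square of each $p\in\mathbb P_{2k}$ exactly, so its point evaluations span the dual of $\mathbb P_{2k}$. We can therefore add the $3k$ boundary nodes with small positive weights and restore exactness on $\mathbb P_{2k}$ by a small change of the interior weights. Call the resulting positive rule $\hat Q$.

Polynomials in $\mathbb P_k$ attain arbitrary values at the boundary nodes. Their nodal vectors therefore have a complement spanned by vectors that vanish at those nodes. For each vector in a basis of this complement, choose a polynomial $b$ that has these nodal values, vanishes on $\partial\hat K$, and satisfies $\int_{\hat K}pb=\hat Q(pb)$ for all $p\in\mathbb P_{k-1}$. This is possible because, by the Weierstrass theorem, interior point values and moments are independent functionals on the polynomials vanishing on $\partial\hat K$. Let $\hat P$ be the span of $\mathbb P_k$ and these $b$. ∎

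Put $\|V\|_h^2=m_h(V,V)$ and $\langle V\rangle_h=m_h(V,1)/m_h(1,1)$. On $S_h$, both $\|V\|_h^2$ and $\|V\|^2$ are uniformly equivalent to $\sum_Kh_K^2\sum_{x_i\in K}|V(x_i)|^2$, where the $x_i$ are the nodes.

**Lemma 2.** *For $v\in H^{k+1}(\Gamma)$ and $\phi\in S_h$,*
$$|m_h(I_hv,\phi)-(v,\phi)|\le Ch^{k+1}\|v\|_{k+1}\|\phi\|+Ch^k\|v\|_k\min\{\|\phi\|,h\|\nabla\phi\|\}.$$

*Proof.* Replacing the area element of $\Gamma_h$ by that of $\Gamma$ costs at most $Ch^{k+1}\|v\|_{k+1}\|\phi\|$. Without lumping, (2.4) finishes the proof.

With lumping, let $g$ be $v\circ F_K$ times the Jacobian of $F_K$. Scaling gives $|g|_{H^j(\hat K)}\le Ch_K^{j+1}\|v\|_{H^j(K)}$ for $j\le k+1$. Let $\hat\phi=\phi\circ F_K$ have mean $c$ on $\hat K$, and let $\mathcal E$ be the error of $\hat Q$. By (2.8) and the Bramble-Hilbert lemma,
$$|\mathcal E(gc)|\le C|g|_{H^{k+1}}|c|,\qquad |\mathcal E(g(\hat\phi-c))|\le C(|g|_{H^k}+|g|_{H^{k+1}})\|\hat\phi-c\|_{L^2(\hat K)}.$$
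Since $|c|\le Ch_K^{-1}\|\phi\|_K$ and $\|\hat\phi-c\|_{L^2(\hat K)}\le C\min\{h_K^{-1}\|\phi\|_K,\|\nabla\phi\|_K\}$, summation over $K$ gives the claim. ∎

### 2.3 Time discretization and the maximum principle

Let $k=1$, and let $\bar M$ and $\bar A$ be the lumped mass and stiffness matrices. The simplest scheme that we analyse is
$$\tilde\xi^n=(\bar M+\tau d_1\bar A)^{-1}\bar M\big(\xi^{n-1}+\tau f(\xi^{n-1})\big),\qquad \xi_i^n=\min\{\max\{\tilde\xi^n_i,y_-\},y_+\}.$$
It satisfies the maximum principle by construction. The question is whether the repeated cut-offs destroy its accuracy.

A cut-off does not increase the $\|\cdot\|_h$-distance to a discrete function with values in $\Sigma$. The interpolant $I_hu$ is such a function, but on a general mesh its residual is only $O(h)$. The Ritz projection has residual $O(h^2)$, but it may leave $\Sigma$, and paying for this in every step gives $O(h^2/\tau)$. Cutting off only the output avoids the question, but the propagated state then leaves $\Sigma$. Lemma 7 provides a function with both of the required properties.

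## 3. Reaction-diffusion systems on surfaces

### 3.1 The continuous problem

We call $\Sigma$ *invariant* if every solution of (1.1) with a $C^2$ initial datum valued in $\Sigma$ remains in $\Sigma$. Our assumptions are the following.

**(A1)** The set $\Sigma$ is closed, convex and invariant, has nonempty interior, and contains the values of $u_0$. The function $f$ is Lipschitz on $\Sigma$ and of class $C^{\max(k+1,q)}$ near $\Sigma$.

**(A2)** The matrix $\mathsf L$ satisfies $\mathsf Lf=0$ on $\Sigma$, and $\mathsf L\bar u_0=\mathsf Ly_0$ for some interior point $y_0$ of $\Sigma$.

**(A3)** The solution satisfies $u\in W^{1,\infty}(0,T;H^{k+1})\cap W^{q,\infty}(0,T;H^1)$.

The rows of $\mathsf L$ are the conservation laws that we wish to keep, since $\mathsf L\bar u(t)$ is constant in time. The choice $\mathsf L=0$ is always allowed. For $k=q=1$, (A3) is the regularity assumed in [2, Theorem 7] and is weaker than that in [2, Theorem 8].

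The first part of the next lemma is the necessary condition of Chueh, Conley and Smoller [1].

**Lemma 3.** *Under (A1), $\Sigma=\{y:\nu\cdot y\le b_\nu\text{ for all }\nu\in\mathcal N\}$, where $\mathcal N$ is a set of unit eigenvectors of $D$. Moreover, for $\nu\in\mathcal N$, $y\in\Sigma$ and $0<\delta\le1$,*
$$\delta\,\nu\cdot f(y)\le b_\nu-\nu\cdot y+C\delta^2|f(y)|.\tag{3.1}$$

*Proof.* The set $\Sigma$ is the intersection of its supporting half-spaces at those boundary points where the unit outer normal is unique [21, Theorem 18.8]. Let $y$ be such a point, let $\nu$ be its normal, and let $\nu\cdot\xi<0$. Then $y+s\xi\in\Sigma$ for small $s\ge0$.

Take the initial datum $y+\psi\xi$, where $\psi\ge0$ is smooth and small, $\psi(x)=0$, and $\Delta\psi(x)$ is arbitrarily large. Invariance gives $\nu\cdot(\Delta\psi(x)D\xi+f(y))\le0$. Thus $\nu\cdot D\xi\le0$ whenever $\nu\cdot\xi<0$, so $D\nu$ is a multiple of $\nu$.

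For a constant datum $y\in\Sigma$, the solution at time $\delta$ lies in $\Sigma$ and equals $y+\delta f(y)+O(\delta^2|f(y)|)$. This gives (3.1). ∎

### 3.2 Space discretization

Fix any set $X\subset\Gamma$ on which the constraint is to hold, for example the nodes or all of $\Gamma$. For $k=1$ these two choices are equivalent. Given $U^0\in S_h^r$ with $U^0(X)\subset\Sigma$, define the closed convex set
$$\mathcal C_h=\{V\in S_h^r:\ V(X)\subset\Sigma,\ \ \mathsf L\langle V\rangle_h=\mathsf L\langle U^0\rangle_h\}.$$
Let $P_\Sigma$ be the Euclidean projection onto $\Sigma$ and put $\tilde f=f\circ P_\Sigma$. This function is globally Lipschitz and evaluates $f$ only in $\Sigma$.

The semi-discrete problem is to find a Lipschitz function $U:[0,T]\to\mathcal C_h$ with $U(0)=U^0$ such that, for almost all $t$,
$$m_h(\dot U-I_h\tilde f(U),V-U)+a_h(DU,V-U)\ge0\qquad(V\in\mathcal C_h).\tag{3.2}$$

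### 3.3 Time discretization

Let $0=t_0<t_1<\dots<t_{n_T}=T$ be any partition. Write $J_n=[t_{n-1},t_n]$, $\tau_n=|J_n|$ and $\tau=\max\tau_n$. Let $\mathcal I_n$ denote interpolation in time at the $q$ right Radau points of $J_n$. On $\mathbb P_{q-1}(J_n;S_h^r)$ we use the discontinuous Galerkin form [22, Chapter 12]
$$B_n(Y,\phi)=\int_{J_n}\big[m_h(\dot Y,\phi)+a_h(DY,\phi)\big]dt+m_h(Y(t_{n-1}),\phi(t_{n-1})).$$

Starting from the constant $Y_0=U^{n-1}$, find $Y_1,\dots,Y_q\in\mathbb P_{q-1}(J_n;S_h^r)$ such that, for all $\phi$ in this space,
$$B_n(Y_j,\phi)=m_h(U^{n-1},\phi(t_{n-1}))+\int_{J_n}m_h(\mathcal I_nI_h\tilde f(Y_{j-1}),\phi)\,dt.\tag{3.3}$$
Then set
$$U^n=\Pi_hY_q(t_n),\tag{3.4}$$
where $\Pi_h$ is the nearest-point projection onto $\mathcal C_h$ in the norm $\|\cdot\|_h$.

The $q$ problems (3.3) are linear, share one matrix and decouple across species. If the mass is lumped, $X$ is the set of nodes and $\mathsf L=0$, then $\Pi_h$ simply applies $P_\Sigma$ at each node. By Lemma 1, this explicit variant exists for every $k$.

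### 3.4 Preservation of the invariant regions

**Theorem 1 (Invariance and conservation).** *Assume (A1) and (A2). For every mesh of Section 2.2 and every time partition, (3.2) and (3.3)–(3.4) have unique solutions. These take values in $\Sigma$ on $X$ and conserve $\mathsf L\langle U\rangle_h$.*

*Suppose in addition that $k=q=1$, the mass is lumped, the mesh is Delaunay, $\Sigma$ is a rectangle and the steps satisfy the restriction of [2, Theorem 5]. Then (3.3)–(3.4) coincides with the scheme of [2].*

*Proof.* Problem (3.2) is a Lipschitz perturbation of the flow generated by the subdifferential of the indicator function of $\mathcal C_h$. It therefore has a unique Lipschitz solution [23, Chapter III]. The problems (3.3) are uniquely solvable by Lemma 8 below, and $\Pi_h$ is well defined because $U^0\in\mathcal C_h$. Both solutions lie in $\mathcal C_h$, which proves the first assertion.

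In the special case, (3.3) is the IMEX Euler step of [2], and its result lies in $\Sigma$ by [2, Theorem 5]. Testing with constants shows that it conserves $\mathsf L\langle U\rangle_h$. Hence $\Pi_h$ leaves it unchanged. ∎

## 4. Stability and error analysis

We assume (A1)–(A3) and
$$\|U^0-u_0\|\le C_0h^{k+1}.\tag{4.1}$$
If $X$ is the set of nodes, $U^0=I_hu_0$ qualifies. For general $X$, one can project $I_hu_0$ onto $\{V:V(X)\subset\Sigma\}$, because this set contains $(1-\kappa)I_hu_0+\kappa y_0$ for some $\kappa=O(h^{k+1})$.

The constants $C$ and $h_0$ may depend on the continuous problem, the norms in (A3), $y_0$, $C_0$, $q$, the reference element and the shape-regularity constant. They do not otherwise depend on the mesh, and they are independent of $X$ and of the time partition.

We first note that the equation supplies two extra spatial derivatives.

**Lemma 4.** *We have $f(u)\in L^\infty(0,T;H^{k+1})\cap W^{q,\infty}(0,T;L^2)$. Moreover, for all $t,t'\in[0,T]$,*
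$$\|u(t)\|_{C^{k+1,1/2}}\le C,\qquad\|\dot u(t)-\dot u(t')\|_{L^\infty}\le C|t-t'|^{1/4}.$$

*Proof.* The function $u$ is bounded. The first claim follows from the chain rule, the Gagliardo-Nirenberg inequalities and the embeddings $H^1\subset L^p$ for $p<\infty$.

Elliptic regularity applied to $D\Delta u=\dot u-f(u)$ gives $\|u(t)\|_{k+3}\le C$. This holds for every $t$ by weak continuity. Interpolating between $H^{k+1}$ and $H^{k+3}$ yields
$$\|u(t)-u(t')\|_{H^{k+5/2}}\le C|t-t'|^{1/4}.$$
Now use $H^{k+5/2}\subset C^{k+1,1/2}$ and $\dot u=D\Delta u+f(u)$. ∎

The next lemma bounds the Ritz error at a point. It shows that, for $k=1$, the logarithm multiplies only the derivatives at that point.

**Lemma 5 (Pointwise estimate for the Ritz projection).** *Let $v\in C^{k+1}(\Gamma)$, $x\in\Gamma$ and $\sigma,A\ge0$ satisfy $[v]_{k+1}(y)\le\sigma+A|y-x|^{1/2}$ for all $y$. Put $e=v-R_hv$. For $h\le h_0$ and $h^2\le s\le T+1$,*
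$$|e(x)-(E(s)e)(x)|\le Ch^{k+1}(\sigma\ell+A),\qquad \ell=\begin{cases}1+\log(s/h^2),&k=1,\\ 1,&k\ge2.\end{cases}\tag{4.2}$$
*In particular, $\|e\|_{L^\infty}\le Ch^{k+1}\|v\|_{C^{k+1}}$ if $k\ge2$.*

*Proof.* We may assume that $\sigma+A>0$.

*Step 1: the gradient at scale $h$.* Let $\rho=Mh$, where $M\ge1$ is fixed at the end of this step. Until then constants are independent of $M$. We take $h_0$ so small that $4\rho$ is less than both $1$ and half the injectivity radius. Define
$$\omega(y)=\sigma+A(|y-x|+\rho)^{1/2},\qquad N=\sup_{y\in\Gamma}\frac{\|\nabla e\|_{B(y,\rho)}}{\rho\,\omega(y)}<\infty.$$
Then $[v]_{k+1}\le\omega$ and $\omega(y')\le\omega(y)(1+|y'-y|/\rho)^{1/2}$. Covering by balls of radius $\rho$ gives
$$\|\nabla e\|_{B(y,R)}\le CN\omega(y)R\,(R/\rho)^{1/2}\qquad(R\ge\rho).\tag{4.3}$$
Galerkin orthogonality, Fubini's theorem and the Cauchy-Schwarz inequality give, for $g\in H^2(\Gamma)$,
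$$|a(e,g)|\le CN\rho^{-1}\int_\Gamma\omega(y')\,\|\nabla(g-I_hg)\|_{B(y',\rho)}\,dy'.\tag{4.4}$$

Fix $y$ and put $B=B(y,3\rho)$. Let $\psi$ be supported in $B$, with mean zero and $\|\psi\|=1$, and solve $-\Delta g=\psi$. Elliptic regularity gives $\|[g]_2\|\le C$. Since $\psi$ has mean zero, (2.1) gives $[g]_2(y')\le C\rho^2|y'-y|^{-3}$ for $|y'-y|\ge6\rho$. By (2.4),
$$\|\nabla(g-I_hg)\|_{B(y',\rho)}\le Ch(1+|y'-y|/\rho)^{-3}\qquad(y'\in\Gamma).$$
Insert this in (4.4) and use $(e,\psi)=a(e,g)$. Taking the supremum over $\psi$, and writing $e_B$ for the mean of $e$ on $B$, we obtain
$$\|e-e_B\|_B\le CNh\rho\,\omega(y).$$

Put $\xi=(v-I_hv)-(e-e_B)\in S_h$ and $Z=\rho\,\omega(y)(h^k+N)$. By (2.4), (4.3) and the last bound,
$$\|\nabla\xi\|_B\le CZ,\qquad\rho^{-1}\|\xi\|_B\le CM^{-1}Z.$$
Let $0\le\eta\le1$ equal $1$ on $B(y,\rho)$, have support in $B(y,2\rho)$, and satisfy $|\nabla^j\eta|\le C\rho^{-j}$ for $j\le2$. The function $\phi=I_h(\eta\xi)$ is supported in $B$, and $a(\xi,\phi)=a(v-I_hv,\phi)$. Hence, by (2.5),
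$$\int_\Gamma\eta|\nabla\xi|^2=a(v-I_hv,\phi)+a(\xi,\eta\xi-\phi)-\int_\Gamma\xi\,\nabla\eta\cdot\nabla\xi\le Ch^k\rho\,\omega(y)Z+CM^{-1}Z^2.$$
Since $y$ is arbitrary, $N^2\le Ch^k(h^k+N)+CM^{-1}(h^k+N)^2$. We fix $M$ large and conclude that
$$N\le Ch^k.\tag{4.5}$$

*Step 2: scales below $h$.* Let $K_0$ be an element containing $x$. By (2.3) there is $\lambda\ge2$ such that, for $R\ge h_{K_0}$, every element meeting $B(x,R)$ lies in $B(x,\lambda R)$. Now put
$$\xi=R_hv-I_hv,\qquad\Phi(R)=\|\nabla\xi\|_{B(x,R)}^2,\qquad H=h^k\omega(x).$$
By (4.3), (4.5) and (2.4), $\Phi(R)\le CH^2h^2(R/h)^3$ for $R\ge h$.

Let $h_{K_0}\le R\le\rho/(2\lambda^2)$. Let $c$ be the mean of $\xi$ on the annulus $\mathcal A=B(x,2\lambda^2R)\setminus B(x,R)$. Take a cut-off function $\eta$ at scale $R$ that equals $1$ on $B(x,\lambda R)$ and is supported in $B(x,2\lambda R)$, and put $\phi=I_h(\eta(\xi-c))$.

On the union $\Omega$ of the elements meeting $B(x,R)$ we have $\phi=\xi-c$. Every other element on which $\phi$ does not vanish lies in $\mathcal A$ and has diameter at most $CR$. By (2.5) and the Poincaré inequality on $\mathcal A$, we get $\|\nabla\phi\|_{\Gamma\setminus\Omega}\le C\|\nabla\xi\|_{\mathcal A}$. The identity $a(\xi,\phi)=a(v-I_hv,\phi)$ then yields
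$$\|\nabla\xi\|_\Omega^2\le C\|\nabla\xi\|_{\mathcal A}^2+CHR\,(\|\nabla\xi\|_\Omega+\|\nabla\xi\|_{\mathcal A}).$$
Thus $\Phi(R)\le C(\Phi(2\lambda^2R)-\Phi(R))+CH^2R^2$. For some fixed $\vartheta<1$ this reads
$$\Phi(R)\le\vartheta\,\Phi(2\lambda^2R)+CH^2R^2.$$
Choose $\beta\in(0,1)$ with $(2\lambda^2)^{-2\beta}>\vartheta$. Iteration gives $\Phi(R)\le CH^2h^2(R/h)^{2\beta}$ for $h_{K_0}\le R\le\rho$.

The same bound holds for $R<h_{K_0}$. If $R$ is comparable to $h_{K_0}$, this follows by monotonicity. Otherwise, by (2.3), only elements touching $K_0$ meet $B(x,R)$, and an inverse inequality gives $\Phi(R)\le C(R/h_{K_0})^2\Phi(\lambda h_{K_0})$. Adding the interpolation error, we have proved that
$$\|\nabla e\|_{B(x,R)}\le Ch^{k+1}\omega(x)\big((R/h)^\beta+(R/h)^{3/2}\big)\qquad(R>0).\tag{4.6}$$

*Step 3: the heat kernel.* Write $p_{s'}=p_{s'}(x,\cdot)$. Then
$$e(x)-(E(s)e)(x)=\int_0^sa(e,p_{s'})\,ds'.$$
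For $s'\le h^2$, split $\Gamma$ into dyadic annuli about $x$ of radii $2^j\sqrt{s'}$. By (2.1) and (4.6),
$$|a(e,p_{s'})|\le Ch^{k+1}\omega(x)\,(\sqrt{s'}/h)^\beta/s'.$$
This range contributes at most $Ch^{k+1}(\sigma+A)$.

For $s'\ge h^2$, (2.1) and (2.4) give
$$\|\nabla(p_{s'}-I_hp_{s'})\|_{B(y,\rho)}\le C\rho h^k\,s'^{-1-(k+1)/2}e^{-c|x-y|^2/s'}.$$
By (4.4) and (4.5),
$$|a(e,p_{s'})|\le Ch^{2k}s'^{-(k+1)/2}(\sigma+As'^{1/4}).$$
Integration over $[h^2,s]$ proves (4.2). For the last assertion, take $s=1$ and $A=0$, and use $\|E(1)e\|_{L^\infty}\le C\|e\|$ together with (2.7). ∎

The logarithm for $k=1$ will be harmless, because the relevant derivatives of $u$ are small wherever $u$ is close to $\partial\Sigma$ at a positive time.

**Lemma 6.** *Let $\nu\in\mathcal N$ and $v=b_\nu-\nu\cdot u\ge0$. For $0<\delta\le\min(t,1)$,*
$$\delta\,[v]_2(x,t)\le C_2\big(v(x,t)+\delta^{5/4}\big),$$
*where $C_2$ is independent of $\nu,x,t$ and $\delta$.*

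*Proof.* Let $D\nu=d\nu$, so that $d\Delta v=\dot v+\nu\cdot f(u)$. In what follows, $v$ and its derivatives are evaluated at $(x,t)$. By Lemma 4,
$$0\le v(x,t-\delta)\le v-\delta\dot v+C\delta^{5/4}.$$
Combining this with (3.1), we get
$$d\,\delta\,\Delta v\le2v+C\delta^{5/4}.\tag{4.7}$$
For a unit tangent vector $\mathbf t$, expand $v\ge0$ along the geodesic through $x$ in direction $\mathbf t$, at distances $\pm\sqrt\delta$. By Lemma 4,
$$0\le v\pm\sqrt\delta\,\nabla v\cdot\mathbf t+\tfrac\delta2\nabla^2v(\mathbf t,\mathbf t)+C\delta^{5/4}.\tag{4.8}$$
Adding the two inequalities bounds both eigenvalues of $\delta\nabla^2v$ from below by $-C(v+\delta^{5/4})$. Their sum is bounded above by (4.7), so $\delta|\nabla^2v|\le C(v+\delta^{5/4})$. Finally, (4.8) gives the same bound for $\sqrt\delta\,|\nabla v|$. ∎

For $W:[0,T]\to S_h^r$, define the residual
$$\mathcal R_W(\phi)=m_h(\dot W-I_hf(u),\phi)+a_h(DW,\phi),\qquad\phi\in S_h^r.$$

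**Lemma 7 (An admissible comparison function).** *For $h\le h_0$ there are $\kappa\in[0,1]$, a Lipschitz function $W:[0,T]\to\mathcal C_h$, and nonnegative functions $g_0,g_1,\chi$ of time, such that*

1. *$\|W(t)-u(t)\|\le Ch^{k+1}$ for all $t$;*
2. *$|\mathcal R_W(\phi)|\le g_0\|\phi\|+g_1\|\nabla\phi\|$ for almost all $t$;*
3. *$\|\nabla(W-(1-\kappa)R_hu)(t)\|\le\chi(t)$ for all $t$, and $\chi$ is nonincreasing;*
4. *$\|g_0\|_{L^1(0,T)}+\|g_1\|_{L^2(0,T)}+\|\chi\|_{L^2(0,T)}\le Ch^{k+1}$.*

*Proof.* Let $e=u-R_hu$. By (2.7), $\|e\|+\|\dot e\|\le Ch^{k+1}$. Define $V=R_hu+\zeta$. If $k\ge2$, we take $\zeta=0$ and $\chi=0$. If $k=1$, we take
$$\zeta=I_hz,\qquad z(t)=E(s)e(t),\qquad s=t+h^2.$$

*Step 1: $V$ is consistent.* Put $w=\dot u-f(u)$. Since $(w,\phi)+a(DR_hu,\phi)=0$, we have
$$\mathcal R_{R_hu}(\phi)=m_h(R_h\dot u-I_h\dot u,\phi)+\big[m_h(I_hw,\phi)-(w,\phi)\big]+(a_h-a)(DR_hu,\phi).$$
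By (2.4), (2.6), (2.7) and Lemmas 2 and 4, it follows that
$$|\mathcal R_{R_hu}(\phi)|\le Ch^{k+1}\|\phi\|_1.\tag{4.9}$$

Now let $k=1$. By (2.2), $\|z\|_j\le Ch^2s^{-j/2}$, so (2.4) gives $\|\zeta\|\le Ch^2$ and $\|\nabla(z-\zeta)\|\le Ch^3/s$. Since $\|e(t)-e(0)\|\le Cth^2$, both $\|\nabla z\|$ and $\|\nabla\zeta\|$ are at most
$$\chi(t):=\|\nabla E(t+h^2)e(0)\|+Ch^2+Ch^3/(t+h^2).$$
This function is nonincreasing, and $\|\chi\|_{L^2(0,T)}\le Ch^2$ by (2.2).

Next, $\dot z=\Delta z+E(s)\dot e$. By (2.2) and (2.4), $\|I_hE(s)\dot e\|\le C(1+h^2/s)\|\dot e\|\le Ch^2$. Lemma 2 applied to $\Delta z$ gives
$$|m_h(I_h\Delta z,\phi)|\le\|\nabla z\|\,\|\nabla\phi\|+C(h^2\|z\|_4+h\|z\|_3)\|\phi\|.$$
Therefore
$$|m_h(\dot\zeta,\phi)|\le\chi\|\nabla\phi\|+C(h^2+h^3s^{-3/2})\|\phi\|,\qquad\int_0^Th^3s^{-3/2}dt\le2h^2.\tag{4.10}$$
Also $|a_h(D\zeta,\phi)|\le C\chi\|\nabla\phi\|$. Thus, for every $k$, the function $V$ has properties 1–4 with $\kappa=0$.

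*Step 2: $V$ is almost admissible.* We claim that
$$\nu\cdot V(x,t)\le b_\nu+Ch^{k+1}\qquad(\nu\in\mathcal N,\ x\in\Gamma,\ 0\le t\le T).\tag{4.11}$$
For $k\ge2$ this follows from Lemmas 4 and 5, because $u$ takes values in $\Sigma$.

For $k=1$ it suffices to consider a vertex $x$, where $V=u-(e-E(s)e)$. Apply Lemma 5 to $v=b_\nu-\nu\cdot u(t)$ with $\sigma=[v]_2(x)$. By Lemma 4 we have $\sigma\le C$, and we may take $A\le C$. With $\ell=1+\log(1+t/h^2)$ we obtain
$$\nu\cdot V(x,t)-b_\nu\le-v(x)+C_1h^2\ell\sigma+Ch^2.$$
Put $\delta=C_1C_2h^2\ell$. Since $\ell\le C|\log h|$, we have $\delta\le1$ and $\delta^{5/4}\le Ch^2$ for small $h$.

If $\delta\le t$, Lemma 6 gives $C_1h^2\ell\sigma\le v(x)+Ch^2$. If $\delta>t$, then $t/h^2<C_1C_2(1+\log(1+t/h^2))$. This bounds $t/h^2$, hence also $\ell$, and so $C_1h^2\ell\sigma\le Ch^2$. In both cases (4.11) follows.

*Step 3: correction.* Put
$$c(t)=\bar u(t)-\langle V(t)\rangle_h,\qquad c_0=\langle U^0\rangle_h-\bar u_0.$$
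Lemma 2 with $\phi=1$ and (2.7) give $|\langle R_hv\rangle_h-\bar v|\le Ch^{k+1}\|v\|_{k+1}$. Apply this to $u$ and $\dot u$, and use (4.1), the bound on $\|\zeta\|$, and (4.10) with constant $\phi$. We obtain
$$|c_0|+\max_t|c(t)|+\int_0^T|\dot c|\,dt\le Ch^{k+1}.$$
Define
$$W=(1-\kappa)(V+c)+\kappa y_0+c_0,\qquad\kappa=C_3h^{k+1}.$$
Let $\delta_0>0$ be the radius of a ball about $y_0$ contained in $\Sigma$. Then $\nu\cdot y_0\le b_\nu-\delta_0$, and for $\kappa\le1$, (4.11) gives
$$\nu\cdot W\le b_\nu+Ch^{k+1}-\kappa\delta_0,$$
with $C$ independent of $C_3$. Choose $C_3=C/\delta_0$, and then $h_0$ so that $\kappa\le1$. By Lemma 3, $W$ takes values in $\Sigma$ on all of $\Gamma$.

By (A2), $\mathsf L\langle W\rangle_h=(1-\kappa)\mathsf L\bar u(t)+\kappa\mathsf Ly_0+\mathsf Lc_0=\mathsf L\langle U^0\rangle_h$. Hence $W(t)\in\mathcal C_h$. Finally,
$$\mathcal R_W(\phi)=(1-\kappa)\big[\mathcal R_V(\phi)+m_h(\dot c,\phi)\big]-\kappa\,m_h(I_hf(u),\phi),$$
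so properties 1–4 pass from $V$ to $W$. ∎

**Theorem 2 (Error estimate for the semi-discrete solution).** *Assume (A1)–(A3) with $q=1$, and (4.1). On every shape-regular mesh with $h\le h_0$, the solution of (3.2) satisfies*
$$\max_{0\le t\le T}\|U(t)-u(t)\|\le Ch^{k+1}.$$

*Proof.* Let $\theta=U-W$ and $\varepsilon=h^{k+1}$. Taking $V=W(t)$ in (3.2) gives
$$\tfrac12\tfrac d{dt}\|\theta\|_h^2+a_h(D\theta,\theta)\le m_h(I_h\tilde f(U)-I_hf(u),\theta)-\mathcal R_W(\theta).$$
By the nodal norm equivalence, $\|I_h\tilde f(U)-I_hf(u)\|_h\le C\|U-I_hu\|_h\le C(\|\theta\|_h+\varepsilon)$. Lemma 7 and Young's inequality yield
$$\tfrac d{dt}\|\theta\|_h^2\le C(1+g_0/\varepsilon)(\|\theta\|_h^2+\varepsilon^2)+Cg_1^2.$$
Since $\|\theta(0)\|_h\le C\varepsilon$, Grönwall's lemma and properties 1 and 4 complete the proof. ∎

For the fully discrete method we need a standard one-step stability estimate (compare [22, Chapter 12]).

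**Lemma 8.** *Let $\theta\in S_h^r$. Suppose that $\Theta\in\mathbb P_{q-1}(J_n;S_h^r)$ satisfies, for all $\phi$ in that space,*
$$B_n(\Theta,\phi)=m_h(\theta,\phi(t_{n-1}))+\int_{J_n}\mathcal G(t;\phi(t))\,dt,$$
*where $|\mathcal G(t;\varphi)|\le G_0(t)\|\varphi\|_h+G_1(t)\|\nabla\varphi\|$. Put $\alpha=\|G_0\|_{L^1(J_n)}$, $\gamma=\|G_1\|_{L^2(J_n)}$ and $\mu=\max_{J_n}\|\Theta\|_h$. Then*
$$\mu\le C(\|\theta\|_h+\alpha+\gamma),\qquad\|\Theta(t_n)\|_h^2\le\|\theta\|_h^2+2\alpha\mu+C\gamma^2.$$

*Proof.* Taking $\phi=\Theta$ and using Young's inequality, we get
$$\|\Theta(t_n)\|_h^2+c\int_{J_n}\|\nabla\Theta\|^2\le\|\theta\|_h^2+2\alpha\mu+C\gamma^2.$$
Taking $\phi=(t-t_{n-1})\dot\Theta$ and using inverse inequalities in time, we get
$$\int_{J_n}(t-t_{n-1})\|\dot\Theta\|_h^2\le C\Big(\alpha\mu+\gamma^2+\int_{J_n}\|\nabla\Theta\|^2\Big).$$
By scaling and the equivalence of norms on $\mathbb P_{q-1}$,
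$$\mu^2\le C\|\Theta(t_n)\|_h^2+C\int_{J_n}(t-t_{n-1})\|\dot\Theta\|_h^2.$$
Hence $\mu^2\le C(\|\theta\|_h^2+\alpha\mu+\gamma^2)$, which gives the first estimate. ∎

**Theorem 3 (Error estimate for the fully discrete solution).** *Let $k,q\ge1$, and assume (A1)–(A3) and (4.1). For every shape-regular mesh with $h\le h_0$, every $X\subset\Gamma$ and every partition of $[0,T]$, the solution of (3.3)–(3.4), with consistent or lumped mass, satisfies*
$$\max_{0\le n\le n_T}\|U^n-u(t_n)\|\le C(h^{k+1}+\tau^q).$$

*Proof.* Put $\varepsilon=h^{k+1}+\tau^q$ and $\theta^n=U^n-W(t_n)$.

On $J_n$, let $\pi w$ be the polynomial of degree at most $q-1$ such that $\pi w(t_n)=w(t_n)$ and $\pi w-w$ is orthogonal to $\mathbb P_{q-2}$. The operator $\pi$ is stable in the maximum norm in time and reproduces $\mathbb P_{q-1}$. Thus $\|u-\pi u\|_1\le C\tau^q$, and property 1 of Lemma 7 gives
$$\max_{J_n}\|\pi W-I_hu\|_h\le C\varepsilon.\tag{4.12}$$
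For $Z=W-(1-\kappa)R_hu$, the definition of $\pi$ and the monotonicity of $\chi$ give
$$\int_{J_n}\|\nabla\pi Z\|^2\le C\int_{J_n}\|\nabla Z\|^2+C\tau_n\|\nabla Z(t_n)\|^2\le C\int_{J_n}\chi^2.$$
Also $\|\nabla(R_hu-\pi R_hu)\|\le\|\nabla(u-\pi u)\|\le C\tau^q$. Consequently, the numbers
$$\alpha_n=\int_{J_n}g_0,\qquad\gamma_n^2=\int_{J_n}\big(g_1^2+\|\nabla(W-\pi W)\|^2\big)$$
satisfy
$$\sum_n\alpha_n\le C\varepsilon,\qquad\sum_n\gamma_n^2\le C\varepsilon^2.\tag{4.13}$$

Fix $n$. Integration by parts in time shows that
$$B_n(\pi W,\phi)=m_h(W(t_{n-1}),\phi(t_{n-1}))+\int_{J_n}\big[m_h(\dot W,\phi)+a_h(D\pi W,\phi)\big]dt.$$
Subtract this from (3.3). Then $\Theta_j=Y_j-\pi W$ satisfies the equation of Lemma 8 with $\theta=\theta^{n-1}$ and
$$\mathcal G(\varphi)=m_h\big(\mathcal I_nI_h\tilde f(Y_{j-1})-I_hf(u),\varphi\big)-\mathcal R_W(\varphi)+a_h(D(W-\pi W),\varphi).$$
Let $\delta_j=\max_{J_n}\|Y_j-I_hu\|_h$. The Lipschitz continuity of $\tilde f$, the stability and accuracy of $\mathcal I_n$, (2.4) and Lemma 4 give
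$$\|\mathcal I_nI_h\tilde f(Y_{j-1})-I_hf(u)\|_h\le C(\delta_{j-1}+\varepsilon).$$
Lemma 8 therefore applies with $\alpha\le C\tau_n(\delta_{j-1}+\varepsilon)+C\alpha_n$ and $\gamma\le C\gamma_n$.

Write $\Lambda=\|\theta^{n-1}\|_h+\varepsilon$. Since $Y_0=U^{n-1}$, we have $\delta_0\le C(\Lambda+\tau_n)$. By Lemma 8, (4.12) and (4.13),
$$\delta_j\le C(\Lambda+\tau_n\delta_{j-1})\qquad(1\le j\le q).$$
As $\tau_n\le T$, induction gives $\delta_j\le C(\Lambda+\tau_n^{j+1})$, and in particular $\delta_{q-1}\le C\Lambda$. In the last of the $q$ problems we thus have $\mu\le C\Lambda$ and $\alpha\le C(\tau_n\Lambda+\alpha_n)$.

Since $W(t_n)\in\mathcal C_h$ and $\Pi_h$ is nonexpansive, $\|\theta^n\|_h\le\|\Theta_q(t_n)\|_h$. The second estimate of Lemma 8 and $\Lambda\ge\varepsilon$ now yield
$$\|\theta^n\|_h^2\le\|\theta^{n-1}\|_h^2+C(\tau_n+\alpha_n/\varepsilon)\big(\|\theta^{n-1}\|_h^2+\varepsilon^2\big)+C\gamma_n^2.$$
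This recursion is explicit, so the discrete Grönwall lemma applies with no condition on the steps. With (4.13) and $\|\theta^0\|_h\le C\varepsilon$, it gives $\|\theta^n\|_h\le C\varepsilon$. Property 1 of Lemma 7 completes the proof. ∎

**Remark.** For $q=1$, Theorem 3 also holds for the variational inequality form of the step, in the spirit of [8, 9, 12]. There one seeks $U^n\in\mathcal C_h$ such that
$$m_h\big(U^n-U^{n-1}-\tau_nI_h\tilde f(U^{n-1}),V-U^n\big)+\tau_na_h(DU^n,V-U^n)\ge0\qquad(V\in\mathcal C_h).$$
Indeed, $V=W(t_n)$ gives the error equation tested with $\theta^n$, with "$\le$" in place of "$=$". For $q=1$, the proof of Lemma 8 uses nothing else.

## 5. Examples

In each example the initial datum may touch $\partial\Sigma$. For smooth data, (A3) holds for all $k$ and $q$.

### 5.1 A predator-prey system

For the Rosenzweig-MacArthur system of [2, Experiment 3], $\Sigma$ is a rectangle and the kinetics have a pole just outside it. The scheme (3.3)–(3.4) evaluates the kinetics only in $\Sigma$. It preserves the rectangle and converges with order $h^{k+1}+\tau^q$, whether or not the mesh is Delaunay.

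### 5.2 A curved invariant region

Let $r=2$, $D=dI$ and $f(u)=(1-|u|^2)u+(-u_2,u_1)$. The closed unit disc is invariant. Starting from a constant unit vector, the unprojected IMEX Euler step produces a vector of length $\sqrt{1+\tau^2}$. It therefore leaves the disc on every mesh and for every step size. Theorems 1 and 3 apply to the projected scheme.

### 5.3 A system with conserved mass

Let $f(u)=(u_2-u_1^2,\ u_1^2-u_2)$, $\Sigma=[0,1]^2$ and $\mathsf L=(1,1)$, with arbitrary $d_1,d_2>0$. Assumption (A2) holds unless $u_0$ is one of the constant states $(0,0)$ and $(1,1)$. With $X=\Gamma$, the scheme stays in $\Sigma$ at every point of the surface, conserves the discrete total mass and has optimal order.

## 6. Conclusions

Projecting onto a convex invariant region after every time step costs no order of accuracy in $L^2$. We have proved this for every polynomial degree and every order in time, on shape-regular meshes and with arbitrary time steps. In the setting of [2], a nodal cut-off thus replaces both the Delaunay condition and the step restriction, with the same error bound and no extra regularity.

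Some limitations remain. The conservation laws are preserved globally rather than locally. For $k\ge2$ and $X=\Gamma$, the projection is a convex problem with infinitely many constraints, whereas the lumped nodal variant with $\mathsf L=0$ is explicit. We have not proved maximum-norm error bounds for the projected solution, nor treated rough data or evolving surfaces, and we report no numerical experiments.
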